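# Hitting Balls with Hard Capacities: A Near-Optimal Trade-off between Size and Dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vertex cover with hard capacities on hypergraphs whose edges are balls, of arbitrary radii, in a metric space. This is the covering form of capacitated $k$-center with client priorities. For every $\varepsilon\in(0,1]$, we compute in polynomial time a cover of size at most $(1+\varepsilon)\,\mathrm{OPT}$ that respects all capacities and enlarges each ball by a factor $O(1/\varepsilon)$. Unless P = NP, a factor $\Omega(1/(\varepsilon\log(1/\varepsilon)))$ is necessary. With exactly $k$ centers, this determines the approximability of weighted capacitated $k$-center up to a factor $k^{\delta}$ for any $\delta>0$: ratio $O(k)$ is achievable and ratio $k^{1-\delta}$ is NP-hard.

Our main tool is a linearization lemma. It replaces an arbitrarily long chain of nested capacity constraints by one linear inequality, at the price of one facility.

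**Keywords:** hard capacities, hitting set, priority $k$-center, extreme point rounding

## 1 Introduction

In vertex cover with hard capacities (VC-HC), the edges of a hypergraph have demands and the vertices have capacities and limited availability. One seeks the fewest vertices that can serve all demands. Chuzhoy and Naor [6] introduced the problem and showed that vertex weights make it as hard as set cover, even on graphs. For unweighted vertices and edges of size at most $f$, work of Saha and Khuller [14] and Cheung, Goemans and Wong [5] led to the $f$-approximations of Kao [10] and Wong [16]. When edges are large, the problem contains set cover, and the greedy algorithm gives a logarithmic ratio [15].

Location problems produce large edges with a special structure: the facilities acceptable to a client form a ball around it. One may then enlarge the balls by a small factor, called the *dilation*, and ask for a cover no larger than the original optimum. Constant dilation is known to suffice in two cases.

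- Without capacities, the radii may be arbitrary. This is Plesník's weighted, or priority, $k$-center problem [13].
- With equal radii, the hard capacities may be arbitrary. This was shown by Cygan, Hajiaghayi and Khuller [7]. An et al. [2] obtained the ratios 9 for $k$-center and 11 for $k$-supplier.

The two arguments do not combine. The capacitated algorithms move load between neighboring clusters, and a cluster whose clients have small radii cannot give its load away. This raises the following question.

> *How close to the optimal size can one get when both the capacities and the radii are arbitrary?*

We answer it up to a logarithmic factor in the dilation.

### 1.1 Our Results

An *$\alpha$-cover* is a set of facilities that can serve all clients, within the capacities, after dilation by $\alpha$. Let $\mathrm{OPT}$ be the minimum size of a $1$-cover. Let $\nu$ be the maximum number of balls no two of which share a facility, so that $\nu\le\mathrm{OPT}$.

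**Theorem 1.** *Given a feasible instance and an integer $\ell\ge1$, one can compute in polynomial time a $64\ell$-cover of size at most $\mathrm{OPT}+16\nu/\ell$. In particular, size $(1+\varepsilon)\,\mathrm{OPT}$ is attained with dilation $O(1/\varepsilon)$.*

The metric, radii, demands and capacities are arbitrary. No capacity is exceeded and no facility is opened twice. The algorithm is deterministic, and the exponent of its running time does not depend on $\varepsilon$.

**Theorem 2.** *There is a constant $\kappa>0$ such that, for every integer $\alpha\ge2$, it is NP-hard to compute an $\alpha$-cover of size at most $\bigl(1+\kappa/(\alpha\ln\alpha)\bigr)\mathrm{OPT}$. This holds even if all demands are 1, all capacities are 3, and the facilities are the clients themselves.*

In *weighted capacitated $k$-center*, client $j$ has a weight $w_j>0$. One opens at most $k$ facilities and minimizes the largest value of $w_j$ times the distance over which $j$ is served.

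**Corollary 3.** *Weighted capacitated $k$-center with arbitrary hard capacities has an $O(1/\varepsilon)$-approximation that opens at most $(1+\varepsilon)k$ facilities, and an $O(k)$-approximation that opens at most $k$. With at most $k$ facilities, ratio $k^{1-\delta}$ is NP-hard for every fixed $\delta>0$.*

Thus client weights and capacities each allow a constant ratio, but together they do not. A small fraction of extra facilities restores it.

We do not narrow the known gap between 3 and 9 for unweighted capacitated $k$-center, and a factor $\log(1/\varepsilon)$ remains between Theorems 1 and 2.

The proof of Theorem 1 has two parts. The first enlarges the balls so that each becomes a union of members of one laminar family. Only $q=O(\nu/\ell)$ members occur in unions with more than one term. The second solves any such instance with additive error $4q$.

As in [5, 10, 16], the error is bounded by counting the fractional coordinates of an extreme point. The natural LP has far too many constraints for this count to be useful. Our linearization lemma leaves at most $2q$ constraints on the facility variables, apart from their bounds.

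Section 2 defines the problem and its laminar relaxation. Section 3 states the linearization lemma, which is proved in Appendix A. Section 4 gives the rounding algorithm, Section 5 proves Theorem 1, and Section 6 proves the lower bound.

### 1.2 Further Related Work

**Radii at the facilities.** Bandyapadhyay et al. [3] study the dual model, in which balls are attached to facilities and must cover points. They give constant-factor bicriteria algorithms under a monotonicity assumption on the capacities. They also rule out an approximation scheme for any constant dilation. Theorem 2 is a quantitative statement of the same kind for our model.

**Opening $(1+\varepsilon)k$ facilities.** For capacitated $k$-median, Li [12] obtained a constant ratio with soft capacities, and Dai and Li [8] obtained $O(\varepsilon^{-5})$ with hard capacities. Cheng, Mo and Ding [4] obtained ratios independent of $\varepsilon$ in low dimension. These results do not treat client-dependent radii. We take from this line of work, and from [9], the idea of charging each rounding error to about $1/\varepsilon$ clusters along a minimum spanning tree. Our initial choice of clusters is Plesník's [13].

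**Uniform capacities.** For equal radii and equal capacities, Khuller and Sussmann [11] gave a 6-approximation for $k$-center.

## 2 Problem Statement and Laminar Relaxation

**Hitting balls with hard capacities.** We are given facilities $F$, clients $C$, and a rational metric $\mathrm{dist}$ on $F\cup C$, in which distinct points may be at distance zero. Facility $i$ has an integer capacity $c_i\ge0$. Client $j$ has an integer demand $d_j\ge1$ and a rational radius $r_j>0$. Its ball is
$$N(j):=\{i\in F:\mathrm{dist}(i,j)\le r_j\}.$$
Each facility is available once. Multiplicities are expressed by listing copies.

A set $S\subseteq F$ is an *$\alpha$-cover* if the demands can be distributed so that:

- each $i\in S$ receives at most $c_i$;
- client $j$ uses only facilities of $S$ within distance $\alpha r_j$.

As in VC-HC, demands are splittable. By flow integrality the amounts can be taken to be integers, so unit demands are never split. We assume that $F$ is a $1$-cover, which one maximum flow computation decides. For $A\subseteq F$ we write $c(A)=\sum_{i\in A}c_i$, and similarly for other vectors.

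**Forest instances.** A *forest instance* has the same facilities, capacities and demands, but replaces the metric by a rooted forest $\mathcal T$ with the following data.

- Each node $X$ has a set $F(X)\subseteq F$. The set of a child is contained in the set of its parent. Two nodes, neither of which is an ancestor of the other, have disjoint sets.
- Each client $j$ has a nonempty list $L(j)$ of nodes. It may use the facilities in $\bigcup_{X\in L(j)}F(X)$.
- A set $Q$ of *shared* nodes contains every list that has two or more entries.

Let $\mathrm{OPT}(\mathcal T)$ be the minimum size of a feasible set of facilities.

A *split* $x$ consists of numbers $x_{jX}\ge0$, for $X\in L(j)$, with $\sum_X x_{jX}=d_j$. Let $D_x(X)$ be the total amount that $x$ places on $X$ and its descendants. A set $S$ is feasible if and only if some split satisfies
$$c(S\cap F(X))\ \ge\ D_x(X)\qquad\text{for every node }X. \tag{1}$$

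For necessity, place each served portion of $j$ on a node of $L(j)$ that contains its facility. For sufficiency, serve the nodes bottom-up. When $X$ is reached, only its proper descendants have used capacity in $F(X)$, so (1) leaves enough for $X$.

**Theorem 4.** *Given a feasible forest instance, one can compute in polynomial time a feasible set of size at most $\mathrm{OPT}(\mathcal T)+4|Q|$.*

## 3 Chains and Linearized Capacities

Call a node *free* if neither it nor any descendant is shared. For a free node, $D_x(X)$ does not depend on $x$, and we write $D(X)$. Free nodes can be handled greedily.

**Definition 1 (Base set).** Start with $B=\emptyset$ and visit the free nodes bottom-up. At $X$, while $c(B\cap F(X))<D(X)$, add to $B$ a facility of largest capacity in $F(X)\setminus B$.

The remaining nodes lie on a small number of paths.

**Definition 2 (Marked nodes and chains).** A node is *marked* if it is shared or has at least two non-free children. The *chain* of a marked node $M$ is the maximal upward path $M=X_0,X_1,\dots,X_r$ in which $X_1,\dots,X_r$ are unmarked.

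Let $\mathcal M$ be the set of marked nodes. The non-free nodes form a forest whose leaves are shared, so $|\mathcal M|\le2|Q|$. An unmarked non-free node has exactly one non-free child. Hence the chains partition the non-free nodes.

A single chain can already cause a large rounding error. Let $K\ge3$, and suppose that $X_t$ contributes a new facility of capacity $K^{2t}$ and a demand $K^{2t-1}$, for $t=1,\dots,r$. If $M$ has no spare capacity, all $r$ facilities are needed, although opening each to the extent $1/K$ satisfies (1). If $M$ has enough spare capacity, none is needed. We cannot decide in advance, because the spare capacity depends on the split. We therefore need an accurate linear description of how much spare capacity a chain requires.

**Definition 3 (Deficiency).** Let $E$ be a set of facilities, each with a level $\lambda(i)\in\{1,\dots,r\}$. Let $e_0=0$, and let $e_1,\dots,e_r$ be integers. For $A\subseteq E$, put $A_{\le t}:=\{i\in A:\lambda(i)\le t\}$ and
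$$\mathrm{def}(A):=\max_{0\le t\le r}\bigl(e_t-c(A_{\le t})\bigr).$$

**Lemma 5 (Linearization).** *One can compute in polynomial time numbers $\gamma_i\ge0$, for $i\in E$, with the following properties.*

1. *Every $A\subseteq E$ satisfies $\mathrm{def}(A)\le\mathrm{def}(\emptyset)-\gamma(A)$.*
2. *For every $A\subseteq E$ there is $A'\subseteq E$ with*
$$|A'|\le|A|+1,\qquad c(A')\ge c(A),\qquad \mathrm{def}(\emptyset)-\gamma(A')\le\mathrm{def}(A).$$

The first property says that the linear expression never underestimates the deficiency. The second says that using it costs one facility. The condition $c(A')\ge c(A)$ protects the nodes above the chain, which rely on its total capacity.

We apply the lemma to the chain of each marked node $M$, with
$$E_M:=F(X_r)\setminus(F(M)\cup B),\qquad \lambda(i):=\min\{t:i\in F(X_t)\},$$
$$e_t:=D_x(X_t)-D_x(M)-c\bigl(B\cap(F(X_t)\setminus F(M))\bigr).$$
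The number $e_t$ does not depend on $x$, because every shared node below $X_t$ lies in the subtree of $M$. Write $\mathrm{def}_M$ for the resulting deficiency.

For $S\supseteq B$, the inequalities (1) for all nodes of this chain are together equivalent to
$$c(S\cap F(M))-D_x(M)\ \ge\ \mathrm{def}_M(S\cap E_M). \tag{2}$$

We also need to know how different chains are related. Let $M$ and $M'$ be distinct marked nodes.

- If $M'$ is below $M$, then its whole chain is below $M$, so $E_{M'}\subseteq F(M)$.
- If neither is an ancestor of the other, the same holds for the tops of their chains, since an unmarked chain node has only one non-free child.

Consequently:

$(\ast)$ *The sets $E_M$ are pairwise disjoint. For any marked $M$ and $M'$, the set $E_{M'}$ is either contained in $F(M)$ or disjoint from it.*

## 4 Rounding for Forest Instances

Substituting the linear bound of Lemma 5 into (2) gives the following program.
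$$
\begin{aligned}
\mathrm{LP}(\mathcal T):\quad\min\ &\sum_{i\in F}y_i\\
\text{s.t. }&\sum_{i\in F(M)}c_iy_i+\sum_{i\in E_M}\gamma_iy_i\ \ge\ D_x(M)+\mathrm{def}_M(\emptyset)&&\forall M\in\mathcal M,\qquad(3)\\
&y_i=1\ \ (i\in B),\qquad 0\le y_i\le1\ \ (i\in F),\\
&x\text{ is a split.}
\end{aligned}
$$

**Algorithm Forest-Cover.**

1. Compute the base set $B$.
2. For every marked node $M$, compute the numbers $\gamma_i$ for $i\in E_M$.
3. Solve $\mathrm{LP}(\mathcal T)$, and let $x^*$ be the split in an optimal solution.
4. Fix $x=x^*$, and compute an optimal extreme point $y^*$ of the remaining program.
5. Output $S:=\{i:y^*_i>0\}$.

Each step takes polynomial time. Step 1 cannot run out of facilities, since $F$ satisfies (1) for some split.

## 5 Approximation Guarantee

We first analyze Forest-Cover. We then build a forest instance with few shared nodes from the metric, and combine the two.

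### 5.1 Proof of Theorem 4

**Lemma 6.** *Some optimal solution of the forest instance contains $B$.*

*Proof.* Let $O$ be optimal, with a split $x$ satisfying (1). We follow the construction of $B$ and maintain $B\subseteq O$.

Suppose that $g\notin O$ is about to be added at the free node $X$. At this moment $c(B\cap F(X))<D(X)\le c(O\cap F(X))$. Hence there is $o\in(O\cap F(X))\setminus B$, and $c_o\le c_g$ by the choice of $g$. Replace $o$ by $g$ in $O$.

The left side of (1) can decrease only at a node whose set contains $o$ but not $g$. Such a node is a proper descendant of $X$. Its inequality is already satisfied by $B$ alone, and $o\notin B$. ∎

**Lemma 7.** *$\mathrm{LP}(\mathcal T)$ is feasible, with value at most $\mathrm{OPT}(\mathcal T)+|\mathcal M|$.*

*Proof.* Take an optimal $O\supseteq B$ with its split $x$. For every marked $M$, replace $A_M:=O\cap E_M$ by the set $A'_M$ from Lemma 5(2). The resulting set $O'$ contains $B$ and has size at most $|O|+|\mathcal M|$.

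By $(\ast)$, and since no replacement lowers total capacity, $c(O'\cap F(M))\ge c(O\cap F(M))$ for every marked $M$. Applying (2) to $O$, we obtain
$$c(O'\cap F(M))-D_x(M)\ \ge\ \mathrm{def}_M(A_M)\ \ge\ \mathrm{def}_M(\emptyset)-\gamma(A'_M).$$
Thus $x$ and the indicator vector of $O'$ satisfy (3). ∎

**Feasibility.** All coefficients on the left of (3) are nonnegative. Hence the indicator vector of $S$ satisfies (3) with $x^*$. By Lemma 5(1),
$$c(S\cap F(M))-D_{x^*}(M)\ \ge\ \mathrm{def}_M(\emptyset)-\gamma(S\cap E_M)\ \ge\ \mathrm{def}_M(S\cap E_M).$$
This is (2), so (1) holds at every non-free node. It holds at the free nodes because $S\supseteq B$.

**Size.** With $x^*$ fixed, the program has $|\mathcal M|$ constraints besides bounds on single variables. Therefore $y^*$ has at most $|\mathcal M|$ fractional coordinates, and Lemma 7 gives
$$|S|\le\sum_iy^*_i+|\mathcal M|\le\mathrm{OPT}(\mathcal T)+2|\mathcal M|\le\mathrm{OPT}(\mathcal T)+4|Q|.$$
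This proves Theorem 4. ∎

### 5.2 A Forest with Few Shared Nodes

**Lemma 8.** *For every integer $\ell\ge1$, one can construct in polynomial time a forest instance such that:*

1. *client $j$ may use every facility of $N(j)$;*
2. *every facility that $j$ may use is within distance $64\ell r_j$ of $j$;*
3. *$|Q|\le4\nu/\ell$.*

*Proof.* The construction has three steps.

*Hubs.* Scan the clients by nondecreasing radius. Make $j$ a *hub* if $N(j)$ is disjoint from the balls of all earlier hubs. The set $H$ of hubs has size at most $\nu$, and every client $j$ has a hub $h(j)$ within distance $2r_j$.

For a facility $i$, let $\pi(i)$ be a nearest hub and put $s_i:=\mathrm{dist}(i,\pi(i))$. If $i\in N(j)$, then $\mathrm{dist}(i,h(j))\le3r_j$, and therefore
$$s_i\le3r_j,\qquad \mathrm{dist}(\pi(i),h(j))\le6r_j. \tag{4}$$

*Nets.* The *scale* of client $j$ is the integer $t$ with $6r_j\le2^t<12r_j$. Let $t_0$ and $t_1$ be the smallest and largest scales. Their difference is polynomial in the input length. Let $G_t$ be the graph on $H$ that joins hubs at distance at most $2^t$.

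Put $H_{t_0-1}:=H$. For $t=t_0,\dots,t_1$, choose a maximal $H_t\subseteq H_{t-1}$ in which any two hubs from the same component of $G_t$ are more than $\ell2^t$ apart. By maximality, each hub of $H_{t-1}$ can be mapped to a hub of $H_t$ that lies in the same component and within distance $\ell2^t$. Hubs of $H_t$ are mapped to themselves.

Composing these maps gives $a_t:H\to H_t$. The hubs $h$ and $a_t(h)$ lie in the same component of $G_t$, and
$$\mathrm{dist}(h,a_t(h))\le\ell\sum_{s\le t}2^s\le2\ell\,2^t. \tag{5}$$

*The forest.* The nodes are the pairs $(z,t)$ with $z\in H_t$ and $t_0\le t\le t_1$. For $t<t_1$, the parent of $(z,t)$ is $(a_{t+1}(z),t+1)$. Define
$$F(z,t):=\{i\in F:\ a_t(\pi(i))=z,\ s_i\le2^t\}.$$
Sets at the same scale are disjoint, and each set is contained in that of its parent. A client $j$ of scale $t$ receives the list
$$L(j):=\{(a_t(\pi(i)),t):i\in N(j)\}.$$
The node $(z,t)$ is shared if the component of $z$ in $G_t$ contains another hub of $H_t$.

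By (4), the hubs of all nodes in $L(j)$ lie in the component of $h(j)$ in $G_t$. So a list with two or more entries consists of shared nodes, as required.

*Property 1.* If $i\in N(j)$, then $s_i\le2^t$ by (4). Hence $i\in F(a_t(\pi(i)),t)$.

*Property 2.* Let $i\in N(j)$ and $i'\in F(a_t(\pi(i)),t)$. Following the path $j,i,\pi(i),\pi(i'),i'$ and using (4) and (5), we get
$$\mathrm{dist}(j,i')\le r_j+3r_j+4\ell\,2^t+2^t\le(48\ell+16)\,r_j\le64\ell r_j.$$

*Property 3.* Let $T$ be a minimum spanning tree of $H$. Its edges of length at most $2^t$ form a spanning tree $T_K$ of each component $K$ of $G_t$.

Suppose that $K$ contains $m\ge2$ hubs of $H_t$. Doubling $T_K$ and shortcutting gives a closed tour through these hubs, and each of its $m$ steps is longer than $\ell2^t$. Thus $m\le2\,\mathrm{length}(T_K)/(\ell2^t)$. Summing over components and scales,
$$|Q|\le\frac2\ell\sum_{e\in T}\ \sum_{t:\,2^t\ge\mathrm{length}(e)}\frac{\mathrm{length}(e)}{2^t}\le\frac{4|H|}{\ell}\le\frac{4\nu}{\ell}.\qquad∎$$

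### 5.3 Establishing the Guarantee

*Proof of Theorem 1.* Run Forest-Cover on the instance of Lemma 8. By Property 1, this instance is feasible and $\mathrm{OPT}(\mathcal T)\le\mathrm{OPT}$. By Property 2, the output is a $64\ell$-cover. By Property 3 and Theorem 4, its size is at most $\mathrm{OPT}+16\nu/\ell$. For the last assertion, take $\ell=\lceil16/\varepsilon\rceil$. ∎

*Proof of the upper bounds in Corollary 3.* The optimal objective value is one of the numbers $w_j\,\mathrm{dist}(i,j)$. Try these candidates $\tau$ in increasing order, with radii $r_j=\tau/w_j$, and skip the infeasible instances. The candidate zero is replaced by a positive number smaller than $1/(64\ell)$ times every positive candidate.

For the correct candidate we have $\nu\le\mathrm{OPT}\le k$. With $\ell=\lceil16/\varepsilon\rceil$, Theorem 1 then opens at most $(1+\varepsilon)k$ facilities. With $\ell=17k$, its additive error is less than one, so it opens at most $k$. In each case, return the first solution that meets the size bound. ∎

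## 6 A Nearly Matching Lower Bound

We reduce from vertex cover in cubic graphs. Alimonti and Kann [1] showed that, for some constant $\kappa_0>0$, this problem is NP-hard to approximate within $1+\kappa_0$.

Each vertex will become a *wire* of full facilities. Load can travel along a wire in small steps, but the radii are too small for it to pass from one wire to another.

**Construction.** Let $G$ be a cubic graph with $n$ vertices and minimum vertex cover size $\tau$. Since $G$ has $3n/2$ edges, $\tau\ge n/2$. Put
$$z_t:=\Bigl(1+\frac1{2\alpha}\Bigr)^t,$$
and let $h$ be the least integer with $z_h\ge\alpha$. Then $h=O(\alpha\ln\alpha)$.

Create a point $p_v$ for every vertex $v$ and a point $p_e$ for every edge $e$. For each $v\in e$, join $p_e$ to $p_v$ by a path of length $z_h$, called an *arm*. The arm has *sites* at distances $z_0,\dots,z_h$ from $p_e$, the last of which is $p_v$. Distances are measured along shortest paths.

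The wire of $v$ consists of the $3h+1$ sites on its three arms. Place clients as follows.

- At each site of index $t$, place three clients of radius $z_t/(2\alpha)=z_{t+1}-z_t$.
- At each $p_e$, place one client of radius 1.

Every client has demand 1 and is also a facility of capacity 3. Put $N:=n(3h+1)$.

**Lemma 9.** *We have $\mathrm{OPT}\le N+\tau$. From any $\alpha$-cover $S$, one can compute a vertex cover of $G$ of size at most $|S|-N$.*

*Proof.* Let $U$ be a minimum vertex cover. Open one facility at every site, and a second one at $p_v$ for each $v\in U$.

For each edge $e$, choose $v\in e\cap U$ and serve the client at $p_e$ from the first site of the arm to $v$. Each site of that arm before $p_v$ passes one of its own clients to the next site, which is within that client's radius. All other clients stay at their sites. The site $p_v$ receives at most three additional clients, so this is a $1$-cover.

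Conversely, let $S$ be an $\alpha$-cover. A wire client of index $t$ has dilated radius $z_t/2$, whereas every facility outside its wire is at distance at least $z_t$. Thus $S$ has at least $3h+1$ facilities on every wire. It has at least $3h+2$ on any wire that also serves an edge client.

The client at $p_e$ has dilated radius $\alpha<2z_h$. It can therefore use only its own facility or the wires of the two endpoints of $e$.

Choose every vertex whose wire has at least $3h+2$ open facilities, and one endpoint of each edge whose own facility is open. This is a vertex cover of size at most $|S|-N$. ∎

*Proof of Theorem 2.* By Lemma 9, an $\alpha$-cover of size at most $(1+\varepsilon)\mathrm{OPT}$ gives a vertex cover of size at most
$$\tau+\varepsilon(N+\tau)\le\bigl(1+\varepsilon(6h+3)\bigr)\tau,$$
where we used $n\le2\tau$. For $\varepsilon=\kappa/(\alpha\ln\alpha)$ and a sufficiently small absolute constant $\kappa$, this factor is at most $1+\kappa_0$. ∎

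*Proof of the lower bound in Corollary 3.* We may assume $\delta<1$. To decide whether $\tau\le b$ for a given $b\le n$, take $\alpha=n^{\lceil2/\delta\rceil}$, $k=N+b$ and $w_j=1/r_j$. The instance has polynomial size, including the bit lengths of the numbers $z_t$.

By Lemma 9, the optimal objective value is at most 1 if $\tau\le b$, and exceeds $\alpha$ otherwise. Since $k=O(n\alpha\ln\alpha)$, we have $\alpha\ge k^{1-\delta}$ for all large $n$. ∎

## A Proof of Lemma 5

Write $\delta_t(A):=e_t-c(A_{\le t})$, so that $\mathrm{def}(A)=\max_t\delta_t(A)$. For $i\in E\setminus A$, define
$$\mathrm{pre}_i(A):=\max_{t<\lambda(i)}\delta_t(A),\qquad \mathrm{gain}(i\mid A):=\mathrm{def}(A)-\mathrm{def}(A+i).$$
Adding $i$ lowers $\delta_t$ by $c_i$ exactly when $t\ge\lambda(i)$. Hence
$$\mathrm{gain}(i\mid A)=\min\{c_i,\ \mathrm{def}(A)-\mathrm{pre}_i(A)\}. \tag{6}$$

Order $E$ greedily as $g_1,g_2,\dots$, where $g_{m+1}$ has the largest gain with respect to $P_m:=\{g_1,\dots,g_m\}$. Define
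$$\gamma_{g_{m+1}}:=\mathrm{gain}(g_{m+1}\mid P_m).$$

### A.1 The first property

We show that gains do not increase as the set grows. Suppose that a facility $o\ne i$ is added to $A$. Then $\mathrm{def}(A)$ decreases by $\mathrm{gain}(o\mid A)$. The value $\mathrm{pre}_i(A)$ is unchanged if $\lambda(o)\ge\lambda(i)$. Otherwise it decreases by
$$\min\{c_o,\ \mathrm{pre}_i(A)-\mathrm{pre}_o(A)\}\le\mathrm{gain}(o\mid A).$$
In both cases $\mathrm{def}-\mathrm{pre}_i$ does not increase. By (6), neither does the gain of $i$.

Now insert the elements of any $A\subseteq E$ in the greedy order. Each $i\in A$ gains at least $\gamma_i$. This proves Lemma 5(1).

### A.2 The greedy order is optimal

**Lemma 10.** *For every $m$ and every $R\subseteq E\setminus P_m$, we have $\mathrm{def}(P_{m+|R|})\le\mathrm{def}(P_m\cup R)$.*

*Proof.* Abbreviate $\delta_t:=\delta_t(P_m)$, $\Delta:=\mathrm{def}(P_m)$, and $u_i:=\mathrm{gain}(i\mid P_m)$. We first show that capacities may be replaced by these gains:
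$$\mathrm{def}(P_m\cup R)=\max_t\bigl(\delta_t-u(R_{\le t})\bigr)\qquad\text{for all }R\subseteq E\setminus P_m. \tag{7}$$

The inequality "$\le$" holds because $u_i\le c_i$. For the reverse, let $t$ be the smallest index attaining the maximum on the right.

Suppose that some $i\in R_{\le t}$ has $u_i<c_i$. By (6), $u_i=\Delta-\delta_{t'}$ for some $t'<\lambda(i)\le t$. Then
$$\delta_t-u(R_{\le t})\le\Delta-u_i-u(R_{\le t'})=\delta_{t'}-u(R_{\le t'}),$$
contrary to the choice of $t$. Hence $u=c$ on $R_{\le t}$, and (7) follows.

Let $R\ne\emptyset$ and $g:=g_{m+1}$. By induction on $|R|$, it suffices to show that if $g\notin R$, then some $o\in R$ can be replaced by $g$ without increasing (7). Note that $u_g\ge u_o$ for all $o\in R$.

*Case 1: some $o\in R$ has $\lambda(o)\ge\lambda(g)$.* Replacing this $o$ by $g$ decreases none of the sums $u(R_{\le t})$.

*Case 2: all levels in $R$ are below $\lambda(g)$.* Choose $o\in R$ of highest level. The terms of (7) with $t<\lambda(o)$ or $t\ge\lambda(g)$ do not increase.

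For $\lambda(o)\le t<\lambda(g)$, formula (6) gives $\delta_t\le\Delta-u_g$. The new term is therefore
$$\delta_t-u(R)+u_o\le\Delta-u(R)\le\mathrm{def}(P_m\cup R),$$
where the last step uses (7) at an index attaining $\Delta$. ∎

### A.3 The second property

Fix $A\subseteq E$. Let $p$ be the least index with $\mathrm{def}(P_p)\le\mathrm{def}(A)$. By Lemma 10, it exists and $p\le|A|$.

We claim that $P_p$ has at most one more small facility than $A$, at every threshold:
$$|\{i\in P_p:c_i\le\theta\}|\ \le\ |\{i\in A:c_i\le\theta\}|+1\qquad\text{for all }\theta\ge0. \tag{8}$$

Let $P_m$ be the longest prefix in which every $\gamma$-value exceeds $\theta$. All its capacities exceed $\theta$, so (8) is immediate if $m\ge p$. Assume $m<p$. Then every facility outside $P_m$ has gain at most $\theta$ with respect to $P_m$. Put
$$A^-:=\{i\in A:c_i\le\theta\},\qquad A^+:=A\setminus(A^-\cup P_m).$$

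We construct a set $R\subseteq E\setminus P_m$ with $|R|\le|A^-|+1$ and $\mathrm{def}(P_m\cup R)\le\mathrm{def}(A)$. If $A^+$ is empty, take $R:=A^-$.

Otherwise, take $R:=A^-+o$, where $o$ has the lowest level in $A^+$. By Section A.1,
$$\mathrm{gain}(o\mid P_m\cup A^-)\le\theta<c_o.$$
Thus (6) gives
$$\mathrm{def}(P_m\cup R)=\mathrm{pre}_o(P_m\cup A^-)=\max_{t<\lambda(o)}\delta_t(P_m\cup A)\le\mathrm{def}(A).$$
The second equality holds because no facility of $A^+$ has level below $\lambda(o)$.

Lemma 10 now yields $p\le m+|A^-|+1$. Since $P_m$ contains no facility of capacity at most $\theta$, this proves (8).

Finally, obtain $A'$ from $P_p$ by adding the remaining facilities in order of nonincreasing capacity, until $|A'|=\min\{|E|,|A|+1\}$. Then
$$\mathrm{def}(\emptyset)-\gamma(A')\le\mathrm{def}(\emptyset)-\gamma(P_p)=\mathrm{def}(P_p)\le\mathrm{def}(A).$$

It remains to compare capacities. For every $\theta\ge0$, the set $A'$ has at least as many facilities of capacity above $\theta$ as $A$ does. This is clear if $A'$ contains all such facilities of $E$. Otherwise $|A'|=|A|+1$ and every added facility has capacity above $\theta$, so it follows from (8). Integrating over $\theta$ gives $c(A')\ge c(A)$. ∎
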